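# Backward Induction, Invariance and Forward Induction of All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillas and Kohlberg conjectured that forward induction follows from backward induction and invariance to the addition of redundant strategies. Govindan and Wilson (2009) proved this for generic two-player games and one round of forward-induction reasoning. I prove it for any number of rounds, under the same hypotheses. An outcome that is sequential in every equivalent game tree survives the iterated deletion, in any order, of irrelevant strategies, weakly dominated strategies and inferior replies. In particular, it is extensive-form rationalizable. The proof treats the rounds as an epistemic priority ordering (Catonini, 2017) and builds equivalent trees in which sequential rationality enforces the whole ordering. With quasi-perfect in place of sequential equilibrium, strong belief of all orders follows in every two-player game, generic or not. With three players, the first round already fails.

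**Keywords:** Forward induction, Backward induction, Invariance, Strong Belief, Epistemic priority.

## 1 Introduction

Ann can stay *Out*, which gives 2 to each player, or enter a building through the *W*est or the *E*ast door. Bob sees that she entered, but not from where. He can guess the door ($w$ or $e$) or *F*ight. In a fight, both choose $T$ or $B$ simultaneously. The payoffs after entry are as follows, with Ann's listed first.

| | $w$ | $e$ | $F.T$ | $F.B$ |
|---|---|---|---|---|
| $W.T$ | 0,4 | 3,0 | 4,1 | 0,0 |
| $W.B$ | 0,4 | 3,0 | 0,0 | 3,5 |
| $E.T$ | 3,0 | 0,4 | 4,1 | 0,0 |
| $E.B$ | 3,0 | 0,4 | 0,0 | 3,5 |

*Out* is a proper equilibrium outcome. Bob deems $W.T$ and $E.T$ equally likely and guesses at random, and Ann expects $T$ should he fight. *Out* also withstands one round of forward induction. If Bob guesses $e$ with probability 2/3, Ann is indifferent between *Out* and the West door, and symmetrically for the East door. So no plan is an inferior reply to all equilibria with this outcome, and Bob's belief involves only plans that are sequentially optimal in one of them.

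Further rounds upset *Out*. For Bob, $F.T$ is worse than a random guess, so Ann should answer a fight with $B$. Knowing this, Bob fights, and then Ann prefers to enter.

Backward induction reaches the same verdict once the tree is redrawn. Let Ann first decide whether to take *Out*. If she declines, she picks either one of the four entry plans or a redundant option: a coin toss between *Out* and $W.B$, or between *Out* and $E.B$. Suppose that a sequential equilibrium yields *Out*. Bob does not use $F.T$, so a $T$-plan that earns less than 2 is worse than the coin toss for the same door. A $T$-plan earns 2 only if Bob never fights and misses that door with probability 2/3. But then Ann would use only that door at her second node, and Bob would guess it. Hence Ann picks no $T$-plan, Bob fights, and *Out* is not optimal.

Hillas and Kohlberg [11] conjectured that backward induction and invariance imply forward induction in general. The closest results are due to Govindan and Wilson. In [8] they prove that, with two players and generic payoffs, an outcome that is sequential in all equivalent games is supported by beliefs confined to *relevant* strategies. These are the strategies that are sequentially optimal in some weakly sequential equilibrium with that outcome. This is one round of reasoning. The theorem cannot simply be applied again, because the reduced game is no longer a generic tree and the outcome is not known to remain invariant in it. In the working paper [7], they assume quasi-perfection or properness and treat the deletion of inferior replies. That deletion never removes a plan like $F.T$, which is irrational only off the path. The outcome *Out* above passes both tests.

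More is known under stronger axioms. Strategic stability follows from a form of backward induction that refers to all strategy perturbations [6]. In generic games it also follows from quasi-perfection and further axioms, which include invariance to the addition of players [9, 10]. Man [14] modifies the definition of [8] using normal-form perfection, and shows that *some* invariant outcome satisfies her criterion. I know of no earlier result that derives the higher orders of forward induction from the two original axioms.

In Section 3, I derive all orders under exactly the hypotheses of [8]. The tool is the epistemic priority ordering of Catonini [3]. In his model, players hold nested theories about their opponents, and a surprised player retains the most restrictive theory that fits what she sees. I impose such an ordering through the design of the tree. A player who deviates may dilute her deviation with equilibrium play, and the more theories the deviation satisfies, the more she may dilute it. Redundant lotteries of this kind appear in [8, 11, 12]. The new step is to choose the rates of dilution so that all the theories are enforced at once.

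In Section 4, I drop genericity and use quasi-perfect equilibrium. The proof again builds the ordering into a tree. It also uses the argument behind Lemma 1 of [3]: after a surprise, a player's beliefs and continuation can be replaced without affecting her earlier choices.

In Section 5, an elementary example shows that both theorems need two players. I do not claim that invariant outcomes are strategically stable. The proofs of the theorems are in the Appendix.

## 2 Preliminaries

Let $\Gamma$ be a finite two-player game with perfect recall. Chance moves have positive probabilities. Each player starts with a trivial move, so that her information sets form a tree. The opponent of $i$ is $j$.

- $H_i$ is the set of information sets of $i$. Actions at different information sets are distinct.
- $S_i$ is the set of *plans* (reduced strategies). A plan is identified with the set of actions it prescribes, and a behavior strategy with the product distribution it induces on plans.
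- The *$i$-sequence* of a node is the set of $i$'s actions on the path to it. The nodes of $h\in H_i$ share an $i$-sequence $p(h)$.
- A plan of $i$ *allows* a node if it contains the node's $i$-sequence. It allows an information set if it allows one of its nodes. A mixed strategy allows what some plan in its support allows.
- For a signed measure $x$ on $S_i$, $x(q)$ is the mass of the plans that contain the sequence $q$, and $x(v)$ is the mass of those that allow the node $v$.
- $c(v)$ is the product of the chance probabilities on the path to $v$. Expected payoffs $u_i$ are extended bilinearly to signed measures.

A *belief* at $h\in H_i$ is a probability $\mu(\cdot|h)$ on the pairs $(v,s_j)$ such that $v\in h$ and $s_j$ allows $v$. To each node $z$ equal to or following $v\in h$ it assigns the *weight*
$$\mu[z|h]:=\frac{c(z)}{c(v)}\sum_{s_j\text{ allows }z}\mu(v,s_j|h).$$

**Definition 1.** A *belief system* of $i$ specifies a belief at every $h\in H_i$. If $h'$ immediately follows $h$ in $H_i$ and has positive weight at $h$, the belief at $h'$ is obtained by Bayes' rule. If it has zero weight, $h'$ is a *surprise*. The system *strongly believes* $R_j\subseteq S_j$ [2] if it gives probability one to $R_j$ at every information set that some plan in $R_j$ allows. It is *consistent* if it is a limit of the systems induced by completely mixed strategies of $j$.

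A plan is a *sequential best reply* if, at each $h\in H_i$ that it allows, it maximizes expected payoff among the plans that allow $h$. An action at $h$ is *optimal* if some maximizer at $h$ contains it. By dynamic programming, a plan is a sequential best reply if and only if all its actions are optimal.

An *assessment* is a profile $\sigma$ together with belief systems whose initial beliefs are given by $\sigma$, such that all plans in the support of $\sigma$ are sequential best replies. With consistent beliefs, it is a *weakly sequential equilibrium* [8, 16].

Let $R^0:=S$, and let $R_i^{n+1}$ be the set of sequential best replies to belief systems that strongly believe $R_j^0,\dots,R_j^n$. The plans that survive all steps are *strongly* (or *extensive-form*) *rationalizable* [2, 15]. See [1] for the equivalence with the formulation in conditional probability systems.

Two mixed strategies are *equivalent* if they give both players the same payoffs against every opposing strategy. Two games with perfect recall are *equivalent* if they have the same reduced normal form [12]. A behavior profile is *quasi-perfect* [4] if it is the limit of completely mixed behavior profiles, against each of which every player's continuation from each of her information sets is optimal.

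**Definition 2.** An outcome $P$, that is, a distribution on terminal nodes, is *invariant* if every game equivalent to $\Gamma$ has a sequential equilibrium equivalent to a profile of $\Gamma$ with outcome $P$. A closed set $\Sigma$ of equilibria, containing all profiles equivalent to its elements, is *quasi-perfectly invariant* if every game equivalent to $\Gamma$ has a quasi-perfect equilibrium equivalent to an element of $\Sigma$.

Every game has a quasi-perfectly invariant equilibrium component [4, 12]. For generic payoffs it induces a single outcome, which is invariant.

## 3 Forward induction of all orders

A *priority ordering* $R$ is a chain $S_i=R_i^0\supseteq R_i^1\supseteq\dots\supseteq R_i^N$ for each player. The *rank* of a plan is the largest $n$ such that the plan belongs to $R_i^n$. A sequence $(x^k)$ of completely mixed profiles *respects $R$ up to $n$* if
$$x_i^k(s)/x_i^k(s')\to0\quad\text{whenever}\quad \operatorname{rank}s<\min\{n,\operatorname{rank}s'\}.$$

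Like Man [14], I define relevance through normal-form perfection. This permits more deletions than the usual rules and demands more of the supporting equilibrium, so one theorem covers all those rules.

**Definition 3.** An *$n$-justification* of $P$ is a behavior profile $\sigma$ with outcome $P$, together with a sequence $x^k\to\sigma$ that respects $R$ up to $n$, such that each $\sigma_i$ is a best reply to every $x_j^k$. A plan of $i$ is *$n$-relevant* if it is a best reply to every $x_j^k$ in some $n$-justification. The ordering is *sound* for $P$ if, for each $i$ and $n<N$, $R_i^{n+1}$ contains all $n$-relevant plans of $i$.

**Theorem 1.** *Fix a two-player tree and its chance probabilities. For all payoffs outside a closed semialgebraic set of lower dimension, the following holds. If $P$ is invariant and $(R^n)_{n=0}^N$ is sound for $P$, then $P$ has an $N$-justification.*

**Corollary 1.** *For such payoffs, let $P$ be invariant.*

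*(a) Delete repeatedly, in any order, plans that are weakly dominated in the current game or are inferior replies to all its admissible equilibria with outcome $P$. Every game so obtained has an admissible equilibrium with outcome $P$.*

*(b) Let $R^{n+1}$ consist of the sequential best replies in those weakly sequential equilibria with outcome $P$ whose beliefs strongly believe $R^0,\dots,R^n$. Such equilibria exist for every $n$.*

*(c) $P$ is induced by an equilibrium in strongly rationalizable plans.*

The case $n=1$ of (b) is the theorem of Govindan and Wilson [8]. The proof shows that the three kinds of step can also be alternated freely.

## 4 Arbitrary payoffs

Genericity enters Theorem 1 mainly by ensuring that the deviations a player is believed to make are costly on average. With arbitrary payoffs they may all be free, and then dilution has no effect. Quasi-perfection supplies another way to break the ties.

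Fix a set $\Sigma$ of equilibria. An assessment has *order $n$* if its profile is in $\Sigma$ and its beliefs strongly believe $R^0,\dots,R^n$.

**Definition 4.** The ordering is *adequate* for $\Sigma$ if, for each $i$ and $n<N$:

- **A1.** $R_i^{n+1}$ contains every sequential best reply of $i$ in every assessment of order $n$.
- **A2.** Every plan in $R_i^{n+1}$ is a sequential best reply to some belief system that strongly believes $R_j^0,\dots,R_j^n$.

**Theorem 2.** *In any two-player game, if $\Sigma$ is quasi-perfectly invariant and $(R^n)_{n=0}^N$ is adequate for $\Sigma$, then there is an assessment of order $N$.*

The steps of strong rationalizability are adequate for every $\Sigma$. Thus every quasi-perfectly invariant set contains an equilibrium in strongly rationalizable plans. Likewise, the iteration in Corollary 1(b), carried out with assessments whose profile is in $\Sigma$, never becomes empty. The beliefs in Theorem 2 obey Bayes' rule, but I do not prove that they can be chosen consistent.

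## 5 More than two players

Ann chooses *In* or *Out*. After *Out*, Bob chooses *Go* or *Stop*, and *Stop* ends the game with payoffs $(2,2,2)$. Otherwise Cleo moves, without knowing who brought her into play.

| | *Left* | *Right* |
|---|---|---|
| *In* | 3,0,1 | 0,0,0 |
| *Out, Go* | 2,0,0 | 2,0,1 |

**Proposition 1.** *For all payoffs close to these, (Out, Stop, Right) is equivalent to a proper equilibrium of every equivalent game. Yet its outcome violates the first round of forward induction and is not strongly rationalizable.*

To see this, note that in an equivalent game each pure strategy is equivalent to a mixture of the player's two actions, and both extremes occur. Number the distinct mixtures $d=0,1,\dots$ by increasing probability of *In*, *Go* or *Left*. Give Ann's strategies weights $\varepsilon^{2d}$, and those of Bob and Cleo weights $\varepsilon^d$. Then *In* has probability $O(\varepsilon^2)$, while *Go* has probability of order $\varepsilon$. For small $\varepsilon$, the players strictly prefer *Out*, *Stop* and *Right*, so the profile is $\varepsilon$-proper. Its limit induces a quasi-perfect, hence sequential, equilibrium [4].

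On the other hand, *Go* is never optimal at Bob's node. *In* is optimal in the weakly sequential equilibrium with outcome (*Out*, *Stop*) in which Cleo is indifferent and mixes so as to make Ann indifferent. Under either criterion, Cleo must therefore attribute her turn to Ann and play *Left*. Then Ann plays *In*.

## 6 Appendix

Let $C>0$ bound all differences between a player's terminal payoffs. Given an ordering and an integer $k\ge2$, let $w_i^k$ be the probability on $S_i$ with
$$w_i^k(s)\ \propto\ k^{-3^{\,N-\operatorname{rank}s}}.$$

Given a behavior strategy $\sigma_j$, say that $s_i$ *answers* a signed measure $t$ on $S_j$ if the following holds. At every $h\in H_i$ that $s_i$ allows and $\sigma_j$ does not, $s_i$ maximizes, among the plans that allow $h$, the sum of $c(z)t(z)u_i(z)$ over the terminal nodes $z$ after $h$ that the plan allows. By dynamic programming, any plan can be made to answer $t$ by changing it only at information sets that $\sigma_j$ does not allow.

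**Lemma 1.** *For payoffs outside a closed semialgebraic set of lower dimension:*

- **G1.** *$\Gamma$, and every game obtained from it by deleting actions, has finitely many equilibrium outcomes.*
- **G2.** *For each player $j$ and behavior strategy $\sigma_j$ there is a constant $K$ with the following property. For every signed measure $t$ on $S_j$, there is a signed measure $\xi$ on $\operatorname{supp}\sigma_j$, with total mass zero and $\|\xi\|\le K\|t\|$, such that every best reply to $\sigma_j$ that answers $t$ maximizes $u_i(\cdot,t+\xi)$ among the best replies to $\sigma_j$.*

**Proof.** G1 is the generic finiteness of Nash equilibrium outcomes [5, 13], applied to finitely many trees.

For G2, let $M$ be the manifold of behavior strategies of $j$ with given sets of positive-probability actions. They all allow the same set $H\subseteq H_i$. For each $h\in H$, fix a set $A(h)$ of actions and a reference action $a_h\in A(h)$. Let $V_a(\sigma_j,u_i)$ be the contribution to $i$'s payoff of the terminal nodes after $h$, when she plays $p(h)$, then $a$, and then reference actions. Put $\Phi_a:=V_a-V_{a_h}$, and let $\Phi$ collect these numbers for all $h\in H$ and $a\in A(h)\setminus\{a_h\}$.

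The map $\Phi$ is linear in $u_i$. Adding 1 to all payoffs after a non-reference action $a\in A(h)$ raises $\Phi_a$, and changes no other coordinate except at strict predecessors of $h$. By this triangular structure, $\Phi(\sigma_j,\cdot)$ is onto. By the transversality theorem, for $u_i$ outside a semialgebraic set of lower dimension, 0 is a regular value of $\Phi(\cdot,u_i)$. Exclude the closures of these sets for the finitely many choices above.

Now fix $\sigma_j$, and let $A(h)$ be the set of optimal actions against it. Then $\Phi(\sigma_j)=0$, and the best replies to $\sigma_j$ are the plans that use only these actions in $H$. Below, sums run over actions at information sets in $H$. For a best reply $s$ and any $\sigma_j'\in M$, telescoping gives
$$u_i(s,\sigma_j')=u_i(s^\circ,\sigma_j')+\sum_{a\in s}\Phi_a(\sigma_j'),$$
where $s^\circ$ uses reference actions. Differentiating $\sigma_j'$ along a tangent vector at $\sigma_j$ gives a signed measure $\xi$ of mass zero on $\operatorname{supp}\sigma_j$. So, by regularity, for any numbers $(f_a)$ with $f_{a_h}=0$ there is such a $\xi$, depending linearly on $f$, with
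$$u_i(s,\xi)+\sum_{a\in s}f_a\quad\text{constant over the best replies }s.\tag{1}$$
The condition $f_{a_h}=0$ can be dropped. Working backward, subtract $f_{a_h}$ from the numbers at $h$ and add it to the number of the last action of $p(h)$, if there is one. This changes the sum only by a constant.

Given $t$, let $f_a$ be the sum of $c(z)t(z)u_i(z)$ over the terminal nodes whose $i$-sequence ends with $a$, plus the maximal payoffs against $t$ at the information sets outside $H$ whose $i$-sequence ends with $a$. Then $f_a=O(\|t\|)$ and $u_i(s,t)\le\sum_{a\in s}f_a$, with equality if $s$ answers $t$. Together with (1), this gives G2. ∎

Until the end of the proof of Corollary 1, assume G1 and G2 and fix an equilibrium outcome $P$. Let $\mathcal E$ be the compact set of equilibria in behavior strategies with outcome $P$.

An information set is *on path* if $P$ reaches it. An action at such a set is *unprescribed* if $P$ gives it probability zero. Let $D_i$ be the set of plans that contain an unprescribed action, and call the other plans *conforming*. Three facts follow directly.

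- In a profile with outcome $P$, switching to a plan in $D_i$ produces an unprescribed action with positive probability. So such a profile uses only conforming plans.
- Two conforming plans reach only nodes that $P$ reaches. So if a conforming plan allows an off-path information set of its owner, no conforming plan of the opponent allows it.
- For $\sigma\in\mathcal E$, each conforming plan of $i$ agrees on path with a plan in $\operatorname{supp}\sigma_i$. So it is a best reply to $\sigma_j$.

In particular, whether a conforming plan of $j$ answers $t$ depends only on the restriction of $t$ to $D_i$, and not on $\sigma\in\mathcal E$. Write $r_\sigma(s):=u_i(\sigma)-u_i(s,\sigma_j)\ge0$ for the *regret* of $s\in S_i$, and extend it linearly.

The next lemma is close in spirit to the use of genericity in [8].

**Lemma 2.** *There is $\eta>0$ such that $r_\sigma(t)\ge\eta$ whenever $\sigma\in\mathcal E$, $t$ is a probability on $D_i$, and all plans in $\operatorname{supp}\sigma_j$ answer $t$.*

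**Proof.** The pairs $(\sigma,t)$ in question form a compact set, so it suffices to exclude $r_\sigma(t)=0$. In that case, take $\xi$ from G2 for $\sigma_i$ and $t$. For small $\varepsilon>0$,
$$x:=\frac{\sigma_i+\varepsilon(t+\xi)}{1+\varepsilon}$$
is a mixed best reply to $\sigma_j$. By G2, $\sigma_j$ is optimal against $x$ among conforming plans. Thus $(x,\sigma_j)$ is an equilibrium of the game without $j$'s unprescribed actions. The probability that $i$ takes an unprescribed action is a fixed positive multiple of $\varepsilon/(1+\varepsilon)$. Varying $\varepsilon$ contradicts G1. ∎

Let $\mathcal E^n\subseteq\mathcal E$ be the set of profiles that occur in $n$-justifications.

**Lemma 3.** *Let $R$ be sound and $n<N$. For every $\alpha>0$ there is $\rho>0$ such that, for all $\sigma\in\mathcal E^n$ and each $i$, if $r_\sigma\ge\alpha$ on $D_i\cap R_i^{n+1}$, then $r_\sigma\ge\rho$ on $D_i$.*

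**Proof.** First, $\mathcal E^n$ is closed. If $\sigma^l\to\sigma$ with $\sigma^l\in\mathcal E^n$, choose from a justification of $\sigma^l$ a term within $1/l$ of $\sigma^l$ whose required ratios are below $1/l$. Since eventually $\operatorname{supp}\sigma\subseteq\operatorname{supp}\sigma^l$, these terms justify $\sigma$.

If the lemma fails, compactness gives an $n$-justification $(\sigma,(x^k))$ and a plan $s\in D_i$ with $r_\sigma(s)=0$, while $r_\sigma\ge\alpha$ on $D_i\cap R_i^{n+1}$.

Apply G2 to $t^k:=x_j^k-\sigma_j$, and put $\tilde x_j^k:=x_j^k+\xi^k$. The measures $\xi^k$ tend to zero and are carried by $\operatorname{supp}\sigma_j$. So the new sequence is eventually completely mixed, converges to $\sigma_j$, and respects $R$ up to $n$.

For large $k$, all best replies to $\tilde x_j^k$ are best replies to $\sigma_j$. By G2, they include every best reply to $\sigma_j$ that answers $t^k$. The plans in $\operatorname{supp}\sigma_i$ answer $t^k$, because they are best replies to $x_j^k$. So replacing $x_j^k$ by $\tilde x_j^k$ gives another $n$-justification.

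Change $s$ at the information sets that $\sigma_j$ does not allow, so that it answers $t^k$. Along a subsequence, the resulting plan $\tilde s$ is constant. It is $n$-relevant, so $\tilde s\in D_i\cap R_i^{n+1}$. But $r_\sigma(\tilde s)=0$, a contradiction. ∎

**Proof of Theorem 1.**

*Step 1: the tree.* Choose $0<\delta_N<\min\{1,\eta/C\}$. For $n=N-1,\dots,0$, take $\rho_n$ from Lemma 3 with $\alpha=\eta\delta_{n+1}$, and choose
$$0<\delta_n<\min\{\delta_{n+1},\rho_n/C\}.$$
Write $\delta(s):=\delta_{\operatorname{rank}s}$. Let $\bar w_i^k$ be $w_i^k$ conditioned on $D_i$, and fix a conforming plan $s_i^*$.

In the game $\Gamma^k$, each player first chooses privately to *conform* or to *deviate*. The second choice is omitted if $D_i=\emptyset$. If she conforms, she plays $\Gamma$ herself, without her unprescribed actions. If she deviates, she privately picks one of the following options:

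1. a plan $s\in D_i$;
2. for some $s\in D_i$, the lottery that selects $s$ with probability $\delta_0/\delta(s)$, and $s_i^*$ otherwise;
3. the lottery that draws from $\bar w_i^k$ with probability $\delta_0$, and selects $s_i^*$ otherwise.

The selected plan is then executed for her. Every pure strategy of $\Gamma^k$ amounts to a mixed strategy of $\Gamma$, and every plan of $\Gamma$ is available. So $\Gamma^k$ is equivalent to $\Gamma$.

*Step 2: its equilibrium.* Take the sequential equilibrium of $\Gamma^k$ given by invariance. It induces an equilibrium of $\Gamma$ that is equivalent to a profile with outcome $P$. The segment between the two consists of equilibria, so by G1 the induced equilibrium has outcome $P$. Hence both players conform, and their subsequent behavior is some $\sigma^k\in\mathcal E$.

Let $t_i^k\ne0$ be the measure on $D_i$ generated by $i$'s behavior after *deviate*. Write $t_i^k=a_i^k\bar w_i^k+y_i^k$, where $y_i^k$ comes from options 1 and 2.

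An off-path information set of a conforming player $j$ can be reached only if $i$ deviates and a plan in $D_i$ is selected. Whenever $t_i^k$ allows such a set, consistency forces $j$'s belief there to be derived from $t_i^k$. If $t_i^k$ does not allow it, every plan is a maximizer there. By sequential rationality, all plans in $\operatorname{supp}\sigma_j^k$ therefore answer $t_i^k$.

After *deviate*, consistency makes $i$ expect $\sigma_j^k$, so she uses only options of least regret. With $r=r_{\sigma^k}$, the three kinds of option have regrets
$$r(s),\qquad \delta_0\,r(s)/\delta(s),\qquad \delta_0\,r(\bar w_i^k).$$
The second is at most the first. So $y_i^k(s)>0$ implies
$$r(s)\le\delta(s)\,r(\bar w_i^k)\le C\delta(s)<\eta.$$
Lemma 2, applied to the normalization of $t_i^k$, now gives $a_i^k>0$ and $r(\bar w_i^k)\ge\eta$. Thus option 3 is optimal, and $r(s)\ge\eta\delta(s)$ for all $s\in D_i$.

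*Step 3: a justification.* Pass to a subsequence along which $\sigma^k\to\sigma\in\mathcal E$, $\operatorname{supp}\sigma\subseteq\operatorname{supp}\sigma^k$, and $Y_i:=\operatorname{supp}y_i^k$ is constant. Then
$$r_\sigma(s)\ge\eta\delta(s)\ \text{ on }D_i,\qquad r_\sigma(s)\le C\delta(s)\ \text{ on }Y_i.\tag{2}$$

Put $\hat t_i^k:=\hat a_i^kw_i^k+y_i^k$, with $\hat a_i^k:=a_i^k/w_i^k(D_i)$. If $D_i=\emptyset$, put $\hat a_i^k=1$ and $y_i^k=0$. This measure agrees with $t_i^k$ on $D_i$, so the plans in $\operatorname{supp}\sigma_j$ answer it.

Take $\xi_i^k$ from G2 for $\sigma_i$ and $\hat t_i^k$, and let $x_i^k$ be the normalization of
$$\sigma_i+\varepsilon_k(\hat t_i^k+\xi_i^k).\tag{3}$$
Here $\varepsilon_k>0$ is so small that $\sigma_i+\varepsilon_k\xi_i^k\ge0$ and $x^k\to\sigma$. Each $x_i^k$ is completely mixed. For large $k$, its best replies are best replies to $\sigma_i$, so by G2 they include $\sigma_j$. Thus $(\sigma,(x^k))$ is a 0-justification.

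*Step 4: induction on the order.* Suppose it is an $n$-justification, with $n<N$. The plans in $\operatorname{supp}\sigma_i$ are then $n$-relevant, so they lie in $R_i^{n+1}$. By the first part of (2) and Lemma 3, $r_\sigma\ge\rho_n>C\delta_n$ on $D_i$. By the second part, $Y_i\subseteq R_i^{n+1}$.

Hence (3) gives each plan $s$ of rank at most $n$ exactly the mass $\varepsilon_k\hat a_i^kw_i^k(s)$. It gives every plan $s'$ at least $\varepsilon_k\hat a_i^kw_i^k(s')$. By the definition of $w_i^k$, the sequence respects $R$ up to $n+1$. ∎

**Proof of Corollary 1.** I show by induction on $n$ that each rule generates a sound ordering. Fix an $n$-justification $(\sigma,(x^k))$ and a plan $s$ that is a best reply to every $x_j^k$. By soundness of the earlier steps, $s$ and the support of $\sigma$ lie in $R^n$.

A strategy that weakly dominated $s$ or $\sigma_i$ against $R_j^n$ would do strictly better against $x_j^k$ for large $k$. So $\sigma$ is an admissible equilibrium of the game restricted to $R^n$, and $s$ is an undominated best reply to it. Thus rule (a) retains $s$.

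Along a subsequence, the beliefs induced by $x^k$ converge to consistent systems that strongly believe $R^0,\dots,R^n$. With $\sigma$ they form a weakly sequential equilibrium, in which $s$ is a sequential best reply. Thus rules (b) and (c) retain $s$.

Theorem 1 gives an $N$-justification for every $N$. The same observations, applied with $n=N$, give the three conclusions. ∎

**Proof of Theorem 2.**

*Step 1: the tree.* Fix $k$. A *repertoire* of a player is a nonempty union $A$ of her plans. Let $\beta$ be the behavior strategy that is realization-equivalent to her $w=w^k$. Let $\tau_A$ play $\beta$ conditioned on $A$ at each information set it allows. Let $m>0$ be the least value of $\tau_A(s)$ over all repertoires $A$ and plans $s\subseteq A$. Let $M$ be the number of actions in $\Gamma$, and fix $0<\delta<m/(kM)$.

An *option* is a pair $(A,b)$, where $b\subseteq A$ is a plan. It stands for the lottery
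$$(1-\delta^{|A|})\,b+\delta^{|A|}\tau_A.$$
In the new game, each player privately names a repertoire. At each later node, she either enlarges it strictly or stops with an option for the current repertoire. The two lotteries then determine the payoffs. Since $(b,b)$ stands for $b$, this game is equivalent to $\Gamma$.

Take a quasi-perfect equilibrium equivalent to an element of $\Sigma$. A late term of its defining sequence induces a completely mixed profile $x=x^k$ of $\Gamma$ within $1/k$ of $\Sigma$.

Call $(A,b)$ *settled* if no option whose repertoire contains $A$ does better against $x$. The equilibrium never stops at an unsettled option. From a node with repertoire $A$, it leads to settled options whose repertoires contain $A$. Each of these gives every plan in $A$ probability at least $\delta^Mm$. So, for a late enough term, unsettled options account for at most a fraction $1/k$ of the probability of each plan.

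For $h\in H_i$, put $\pi(h):=\sum_{v\in h}c(v)x_j(v)$. The *loss* $\ell(a)$ of an action at $h$ is $\pi(h)$ times its conditional payoff shortfall against $x_j$, given optimal continuation. Then $\ell(a)\le C\pi(h)$, some action at $h$ has zero loss, and the regret of a plan against $x_j$ is the sum of its losses. Also, $\pi$ does not increase along $H_i$. For a sequence or repertoire $q$, let $\ell(q)$ be the largest loss in $q$, with $\ell(\emptyset)=0$.

Let $(A,b)$ be settled, with $\lambda:=\ell(A)>0$. Let $A'\supseteq A$ be the union of the plans $s$ with $\ell(s)\le k\lambda$, and let $b'$ be a plan of zero loss. If $A'\ne A$, the regret of $(A',b')$ is at most $\delta^{|A|+1}Mk\lambda<\delta^{|A|}m\lambda$, whereas that of $(A,b)$ is at least $\delta^{|A|}m\lambda$. So $A'=A$. Comparison with $(A,b')$ then gives $\ell(b)=0$.

Consequently,
$$x_j(s)=(1+o(1))\sum_\tau\omega_\tau\,\tau(s).\tag{4}$$
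Each *component* $\tau$ in (4) is some $\tau_A$, with *threshold* $\lambda=\ell(A)$. Either $\lambda=0$, or $A$ contains every sequence $q$ with $\ell(q)\le k\lambda$. The components with $\lambda>0$ have total weight at most $\delta$.

*Step 2: limits.* Pass to a subsequence along which the repertoires in (4) are constant, each threshold is always zero or always positive, and the finitely many ratios used below converge in $[0,\infty]$. Write $a\lesssim b$ for $a=O(b)$, and $a\ll b$ for $a=o(b)$.

Then $x^k\to\sigma\in\Sigma$, and the plans in $\operatorname{supp}\sigma$ have zero loss. The induced beliefs converge to belief systems $\mu$. Call an action at $h$ *limit-optimal* if it is optimal under $\mu$, that is, if $\ell(a)\ll\pi(h)$. The *rank* of a sequence is the largest rank of a plan that contains it.

Call $h\in H_i$ *$n$-live* if $\ell(p(h))\ll\pi(h)$ and some node of $h$ has a $j$-sequence $q^*$ with
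$$\operatorname{rank}q^*\ge n,\qquad \ell(q^*)\lesssim x_i(p(h)).\tag{5}$$
An $n$-live set is $(n-1)$-live. Its predecessors in $H_i$ are $n$-live, and $i$'s actions leading to it are limit-optimal. A set $h\in H_i$ that $\sigma_i$ allows is $n$-live exactly when some plan in $R_j^n$ allows it.

Call a belief at $h\in H_i$ *$n$-faithful* if it assigns the weight $\mu[z|h]$ to every node $z$, in or after $h$, whose $i$-sequence has rank at least $n$.

*Induction Hypothesis ($n$).* There is an assessment $(\sigma,\mu^n)$ of order $n$ such that, at every $n$-live information set, the belief is $n$-faithful and all limit-optimal actions are optimal.

For $n=0$, take $\mu^0=\mu$. The case $n=N$ proves the theorem. So let $1\le n\le N$ and assume the case $n-1$. By A1, $\operatorname{supp}\sigma_i\subseteq R_i^n$. Completing a sequence with optimal actions and applying A1 also gives:

(★) Every sequence of limit-optimal actions taken at $(n-1)$-live information sets has rank at least $n$. In particular, so does $p(h)$ for every $n$-live $h$.

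*Step 3: at each $n$-live $h\in H_i$ there is an $n$-faithful belief $\gamma_h$ concentrated on $R_j^n$.*

For $v\in h$ with $j$-sequence $q$, and for each component $\tau$ of $x_j$, put
$$m(v,\tau):=\lim\, c(v)\,\omega_\tau\,\tau(q)/\pi(h).$$
By (4), for $z$ equal to or following $v$,
$$\mu[z|h]=\frac{c(z)}{c(v)}\sum_{\tau:\,m(v,\tau)>0}m(v,\tau)\lim\frac{\tau(z)}{\tau(q)}.$$
Let $\gamma_h$ give $v$ the same probability as $\mu(\cdot|h)$ does. If $\sigma_j(q)>0$, attach to $v$ the distribution $\sigma_j$ conditioned on $q$. At the initial information set this gives $\gamma_h=\sigma_j$.

Now let $\sigma_j(q)=0$, and fix $\tau=\tau_A$ with $m(v,\tau)>0$ and threshold $\lambda$. It suffices to find a distribution on the plans of $R_j^n$ that contain $q$, which allows $z$ with probability $\lim\tau(z)/\tau(q)$ whenever $z$ follows $v$ and its $i$-sequence has rank at least $n$.

Call $g\in H_j$ *deep* if $\pi(g)\lesssim\lambda$, and *shallow* otherwise. Successors of deep sets are deep. If $\tau$ allows a deep $g$, then for large $k$ all sequences through $g$ have loss at most $k\lambda$, so $\tau=\beta$ from $g$ on. If $\tau$ allows a shallow $g$, then $\ell(p(g))\le\lambda\ll\pi(g)$, and the actions of $\tau$ at $g$ are limit-optimal. Moreover:

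(★★) Let $u$ be a node of a shallow $g\in H_j$. Suppose that either $u$ precedes $v$, or $u$ follows $v$, $\lim\tau(u)/\tau(q)>0$ and the $i$-sequence of $u$ has rank at least $n$. Then $g$ is $n$-live.

Indeed, in both cases $\tau$ allows $g$ and $x_j(p(g))\gtrsim\pi(h)$. The $i$-sequence of $u$ has rank at least $n$, by (★) in the first case. Its loss is $\lesssim\pi(h)$, because its actions either belong to $p(h)$ or are taken at or after $h$. So $u$ satisfies (5) for $g$.

*Case 1: $q$ contains an action at a deep set.* Let $g_0$ be the first such set, and put $q_0:=p(g_0)$. By (★★) and (★), $\operatorname{rank}q_0\ge n$. Take $q^*$ from (5). Since a node of $g_0$ precedes $v$,
$$\ell(q^*)\lesssim x_i(p(h))\lesssim\pi(g_0)\lesssim\lambda.$$
So $q^*\subseteq A$ for large $k$, and $\tau(q^*)\ge w(q^*)$. If $\operatorname{rank}q<n$, then
$$\tau(q)\le\frac{w(q)}{w(q_0)}\lesssim k^{-2\cdot3^{N-n}}\ll k^{-3^{N-n}}\lesssim\tau(q^*).$$
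This contradicts $m(v,\tau)>0$, since $\pi(h)\gtrsim\omega_\tau\tau(q^*)$. Hence $\operatorname{rank}q\ge n$. As $\tau=\beta$ after $q$, the uniform distribution on the plans of highest rank that contain $q$ is as required.

*Case 2: all actions of $q$ are at shallow sets.* The limit of $\tau$ after $q$ is generated by the following draws. At each shallow set, draw an action independently with its limit probability. At each first deep set $g$, draw a plan $s_g$ uniformly among those of highest rank that allow $g$, and follow it from $g$ on.

Given the draws, define a plan $s'$ as follows.

- It contains $q$.
- After $q$, it takes the drawn action at shallow $(n-1)$-live sets.
- After $q$, it follows $s_g$ from each first deep set $g$ whose immediate predecessor is $(n-1)$-live.
- Elsewhere it takes optimal actions under $\mu_j^{n-1}$.

Consider a path from $v$ to a node whose $i$-sequence has rank at least $n$. By (★★), as long as the path agrees with the draws, the shallow sets on it are $(n-1)$-live, as are those before $v$. So $s'$ takes the drawn actions along it. Thus $s'$ allows that node exactly when the draws do.

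It remains to show that $s'\in R_j^n$. Let $g$ be a first deep set from which $s'$ follows $s_g$, and let $g^-$ be its immediate predecessor. By (★), $\operatorname{rank}p(g)\ge n$, so $s_g\in R_j^n$. Also $\pi(g)\lesssim\lambda\ll\pi(g^-)$. By faithfulness at $g^-$, the set $g$ is therefore a surprise under $\mu_j^{n-1}$.

For each such $g$, replace the beliefs from $g$ on by those that A2 provides for $s_g$. The result is a belief system that strongly believes $R_i^0,\dots,R_i^{n-1}$. It is unchanged at the sets that $\sigma_j$ allows, because $\sigma_j(q)=0$. So it belongs to an assessment of order $n-1$, in which all actions of $s'$ are optimal. By A1, $s'\in R_j^n$.

*Step 4: the new beliefs preserve optimality.* Fix $i$. If $h\in H_i$ is not $n$-live, let $\gamma_h$ be any belief concentrated on $R_j^n$ when some plan in $R_j^n$ allows $h$, and let $\gamma_h=\mu_i^{n-1}(\cdot|h)$ otherwise.

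For $\theta\in[0,1]$, define a belief system $\nu^\theta$ recursively. At the initial information set and at surprises, use
$$(1-\theta)\,\mu_i^{n-1}(\cdot|h)+\theta\,\gamma_h.$$
Elsewhere use Bayes' rule. Then $\nu^0=\mu_i^{n-1}$. Every $\nu^\theta$ has initial belief $\sigma_j$ and strongly believes $R_j^0,\dots,R_j^{n-1}$, and $\nu^1$ also strongly believes $R_j^n$.

At every $n$-live $h$, the belief $\nu^\theta(\cdot|h)$ is $n$-faithful and continuous in $\theta$. This follows by induction along $H_i$, because by (★) the weight of $h$ at its immediate predecessor is the same as under $\mu$.

If $\sigma_i$ allows a set that is not $n$-live, then $\nu^\theta=\mu_i^{n-1}$ there. To see this, take the first such set $h$ along the branch. No plan in $R_j^n$ allows $h$ or its successors. Since $\operatorname{rank}p(h)\ge n$, the weight of $h$ at its predecessor is independent of $\theta$, and it is zero for $\theta=1$. So $h$ is always a surprise, and the old beliefs are used from $h$ on.

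Let $\Theta$ be the set of $\theta$ for which all limit-optimal actions at $n$-live sets are optimal under $\nu^\theta$. It is closed and contains 0. I show that it is open in $[0,1]$.

Fix $\theta\in\Theta$. The plans in $\operatorname{supp}\sigma_i$ are sequential best replies to $\nu^\theta$, because their actions are limit-optimal and the beliefs at their non-live sets are unchanged. So $\sigma$, $\nu^\theta$ and $\mu_j^{n-1}$ form an assessment of order $n-1$.

Let $h$ be $n$-live, and let $s$ be a maximizer at $h$ under $\nu^\theta$. The actions leading to $h$ are optimal. So some sequential best reply $s'$ allows $h$ and agrees with $s$ at $h$ and at all later sets that $s$ allows and that have positive weight at $h$. By A1, $s'\in R_i^n$.

By faithfulness, the weights at $h$ of all nodes that $s'$ allows do not vary with $\theta$. This applies to its terminal nodes, and also to the sets of weight zero at which it first departs from $s$. Hence the payoff of $s$ at $h$ does not vary with $\theta$.

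All plans that are not maximizers at $h$ remain strictly worse near $\theta$, by continuity. So the maximizers at every $n$-live set are locally constant, and $\Theta$ is open.

Therefore $1\in\Theta$. Setting $\mu_i^n:=\nu^1$ for each player proves the Induction Hypothesis for $n$. ∎
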